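\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

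\begin{document}

\title[Incompressible current-vortex sheets]
{A short proof of the nonlinear stability of incompressible current-vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun, Wang and Zhang proved that the current-vortex sheet problem of ideal incompressible MHD has a unique local solution in $H^s$, $s\ge3$, under Syrovatskii's stability condition. We give a short proof of their theorem at the same regularity. A reflection across the interface replaces the paradifferential analysis of the Dirichlet-Neumann operator, and a pair of gauge variables replaces the vorticity equations and the div-curl system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Let $\Om=\T^2\times(-1,1)$, with walls $\Gamma^\pm=\T^2\times\{\pm1\}$. A moving graph $\Gamma_f=\{x_3=f(t,x')\}$, with normal $N=(-\pa_1f,-\pa_2f,1)$, divides $\Om$ into two phases
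\[
\Om_f^\pm=\{x\in\Om:\ \pm(x_3-f(t,x'))>0\}.
\]
The graph is a current-vortex sheet if the velocity $u$, the magnetic field $h$ and the total pressure $p$ satisfy
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\pa_tu+u\cdot\na u-h\cdot\na h+\na p=0&&\text{in }\Om_f^\pm,\\
&\pa_th+u\cdot\na h-h\cdot\na u=0&&\text{in }\Om_f^\pm,\\
&\dv u=\dv h=0&&\text{in }\Om_f^\pm,\\
&u^\pm\cdot N=\pa_tf,\quad h^\pm\cdot N=0,\quad [p]=0&&\text{on }\Gamma_f,\\
&u\cdot e_3=h\cdot e_3=0&&\text{on }\Gamma^\pm.
\end{aligned}\right.
\end{equation}
Superscripts $\pm$ denote restrictions to the phases, or their traces, and $[p]=p^+-p^-$. The initial data $(f_0,u_0,h_0)$ are subject to the constraints
\begin{equation}\label{data}
\left\{\begin{aligned}
&\dv u_0=\dv h_0=0&&\text{in }\Om_{f_0}^\pm,\\
&[u_0]\cdot N=h_0^\pm\cdot N=0&&\text{on }\Gamma_{f_0},\\
&u_0\cdot e_3=h_0\cdot e_3=0&&\text{on }\Gamma^\pm.
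\end{aligned}\right.
\end{equation}
The equations are understood in distributions in each phase. Of the pressure we require only that $p\in L^1(0,T;H^1(\Om))$, which includes the condition $[p]=0$.

\subsection{Background}

A vortex sheet without magnetic field suffers from the Kelvin-Helmholtz instability. Syrovatskii \cite{Sy} and Axford \cite{Ax} found that tangential magnetic fields can stabilize a planar sheet. In its strict form, their condition is
\begin{equation}\label{syr}
\big|[u]\times h^+\big|^2+\big|[u]\times h^-\big|^2<2\big|h^+\times h^-\big|^2 .
\end{equation}
The linearized problem was studied by Trakhinin \cite{Tr1} and by Morando, Trakhinin and Trebeschi \cite{MTT}. Under a stronger condition, Coulombel, Morando, Secchi and Trebeschi \cite{CMST} obtained nonlinear a priori estimates. For compressible sheets, see \cite{CW,Tr2,Zh}.

Existence and uniqueness under \eqref{syr} were first proved by Sun, Wang and Zhang \cite{SWZ}. They derived a wave equation for $f$, estimated its source by paralinearizing the Dirichlet-Neumann operators, and recovered $u,h$ from their curls by solving div-curl systems. Li and Li \cite{LL} adapted this method to surface tension and studied the limit in which it vanishes. Liu and Xin \cite{LX} removed the graph assumption, for smoother data. Their proof rests on an equation for the mean curvature, and it also uses Dirichlet-Neumann operators and div-curl systems.

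\subsection{Main result}

Write $\underline u^\pm,\underline h^\pm\in\R^2$ for the horizontal parts of the traces on the interface, and put
\begin{equation}\label{Q}
\mu=\tfrac12(\underline u^++\underline u^-),\quad v=\tfrac12(\underline u^+-\underline u^-),\quad
\cQ=\tfrac12\big(\underline h^+\otimes\underline h^++\underline h^-\otimes\underline h^-\big)-v\otimes v.
\end{equation}
Stability is measured by the least eigenvalue of $2\cQ$:
\[
\Lambda(h^\pm,[u])=\inf_{x'\in\T^2}\ \inf_{|\varphi|=1}\Big((\underline h^+\cdot\varphi)^2+(\underline h^-\cdot\varphi)^2-2(v\cdot\varphi)^2\Big).
\]

\begin{theorem}[Sun, Wang and Zhang \cite{SWZ}]\label{main}
Fix an integer $s\ge3$ and $c_0>0$. Suppose that $f_0\in H^{s+\frac12}(\T^2)$ and $u_0^\pm,h_0^\pm\in H^s(\Om_{f_0}^\pm)$ satisfy \eqref{data} and
\[
|f_0|\le1-2c_0,\qquad \Lambda(h_0^\pm,[u_0])\ge2c_0 .
\]
For some $T>0$, depending only on $s$, $c_0$ and the norms of the data, \eqref{mhd} has exactly one solution $(f,u,h)$ on $[0,T]$ with these data such that
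\begin{itemize}
\item[1.] $f\in L^\infty(0,T;H^{s+\frac12}(\T^2))$;
\item[2.] $u^\pm,h^\pm\in L^\infty(0,T;H^s(\Om^\pm_{f(t)}))$;
\item[3.] $|f|\le1-c_0$;
\item[4.] $\Lambda(h^\pm,[u])\ge c_0$.
\end{itemize}
\end{theorem}

\begin{remark}
In the arXiv version of \cite{SWZ} the infima defining $\Lambda$ are misprinted as suprema; compare the proof of Lemma 6.1 there. The condition $\Lambda>0$ is equivalent to \eqref{syr} on $\Gamma_f$. Indeed, $h^\pm$ and $[u]$ are tangent, so the right side of \eqref{syr} minus the left side equals $2|N|^2\det(2\cQ)$. Since $\cQ$ is nonnegative in a direction orthogonal to $v$, it is positive definite exactly when its determinant is positive.
\end{remark}

We keep from \cite{SWZ} the basic observation that $f$ obeys a second order equation, which is hyperbolic when $\Lambda>0$. Two apparent losses of one derivative separate this observation from the theorem. Our proof differs from the earlier ones in the way it removes them.

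The first loss is on the interface. The source of the equation for $f$ is the average of the two one-sided normal derivatives of $p$. Each lies only in $H^{s-\frac32}$, whereas $H^{s-\frac12}$ is needed. We flatten the domain so that the vertical coordinate lines meet the interface orthogonally. The Laplacian and its mirror image then have the same coefficients on the interface. As a result the odd part of $p$ is one derivative smoother than $p$, and its normal derivative is the sum we need.

The second loss is in the interior, where $\na p$ lies only in $H^{s-1}$. We write each Els\"asser field $u\pm h$ as $w+\na\phi$, where a scalar Neumann problem for $\phi$ enforces all the constraints. Since $w$ matters only modulo gradients, we may discard the gradient part of its source term, and what remains lies in $H^s$. The unknown $w$ is unconstrained and carries the circulations around the torus. Hence no compatibility conditions on the vorticity and no equations for mean velocities arise.

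The result is a wave equation coupled to transport equations, which we solve by contraction. The only elliptic estimate used is the usual one for a scalar equation in a flat strip.

Several ingredients have a history. The fields $u\pm h$ are due to Elsasser \cite{El}, and the splitting $w+\na\phi$ is the gauge formulation of Oseledets \cite{Os} and of E and Liu \cite{EL}. Smoothing changes of variables come from the theory of water waves \cite{La}. The gain of one derivative on the interface expresses the known fact that the two Dirichlet-Neumann operators differ by an operator of order zero \cite{SZ,SWZ}. Reflection is a classical tool for transmission problems; see \cite{Ng} for a related use. Contraction in a low norm on a ball of a high norm follows Kato \cite{Ka}.

Section 2 constructs the coordinates, and Section 3 contains the reflection argument. The new system is introduced in Section 4, its linearization is estimated in Section 5, and it is solved in Section 6. Section 7 returns to \eqref{mhd} and proves uniqueness. The standard estimates that we use are collected in the appendix.

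\section{Reference domain and orthogonal coordinates}

Let $S^\pm=\{y\in\Om:\pm y_3>0\}$, $S=S^+\cup S^-$ and $\Sigma=\T^2\times\{0\}$. A function in $H^k(S)$ may jump across $\Sigma$. We write $\|\cdot\|_k$ and $|\cdot|_r$ for the norms of $H^k(S)$ and $H^r(\T^2)$. The mean of a function $g$ on $\T^2$ is $\langle g\rangle$, and $\Pi g=g-\langle g\rangle$. The horizontal gradient is $\na'$, and $z^j$ is the $j$th component of a vector $z$.

\subsection{The change of variables}

\begin{lemma}\label{flat}
Given $K>0$, there is a linear operator $\cE$, depending only on $K$ and $c_0$ and bounded from $H^{k-\frac12}(\T^2)$ to $H^k(\Om)^3$ for all integers $k\ge1$, with the following properties. For $f\in H^{\frac72}(\T^2)$ put $\Phi=\mathrm{id}+\cE f$, $P=(\pa_j\Phi^i)$ and $J=\det P$. Then:
\begin{itemize}
\item[1.] $\Phi=\mathrm{id}$ near $\Gamma^\pm$, while $\Phi=(y',f)$ and $\pa_3\Phi=N$ on $\Sigma$;
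\item[2.] if $|f|_{\frac72}\le K$ and $\|f\|_{L^\infty}\le1-c_0$, then $J\ge c_0^2/2$;
\item[3.] if $J>0$ on $\overline\Om$, then $\Phi$ is a diffeomorphism of $\overline\Om$ which maps $S^\pm$ onto $\Om_f^\pm$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$, $|\chi'|\le1+c_0$ and $\chi=1$ near $0$. For $0<\eps\le1$ let $\beta(y_3)=\eps\tanh(y_3/\eps)$ and
\[
f_\eps(y)=\sum_{\xi\in\mathbb Z^2}e^{-\eps^2y_3^2|\xi|^2}\hat f(\xi)e^{i\xi\cdot y'},\qquad
\cE f=\chi(y_3)\big(-\beta(y_3)\na'f_\eps,\ f_\eps\big).
\]
For $\xi\ne0$, the multipliers of $f_\eps$ and $y_3\na'f_\eps$ are bounded multiples of $\gamma(y_3|\xi|)$ for fixed Schwartz functions $\gamma$. The $j$th derivative of $y_3\mapsto\gamma(y_3|\xi|)$ has $L^2$ norm $C|\xi|^{j-\frac12}$. As $\beta(y_3)/y_3$ is smooth, Parseval's identity gives the boundedness of $\cE$. Property 1 holds because $\beta(0)=0$, $\beta'(0)=1$, and $\pa_3f_\eps=0$ on $\Sigma$.

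For property 2, termwise differentiation gives
\[
\|f_\eps-f\|_{C^2(\overline\Om)}\le C\eps^{\frac14}\sum_\xi|\xi|^{\frac94}|\hat f(\xi)|\le C\eps^{\frac14}K .
\]
Since $|\beta|\le\eps$ and $0<\beta'\le1$, it follows that
\[
P=\begin{pmatrix}I&-\chi\beta'\na'f\\ \chi(\na'f)^T&1+\chi'f\end{pmatrix}+O(\eps^{\frac14}),\qquad
J=1+\chi'f+\chi^2\beta'|\na'f|^2+O(\eps^{\frac14}).
\]
Now $1+\chi'f\ge1-(1+c_0)(1-c_0)=c_0^2$, so it suffices to take $\eps$ small in terms of $K$ and $c_0$.

For property 3, extend $\Phi$ by the identity and lift it to $\R^3$. It is a local diffeomorphism with $\Phi-\mathrm{id}$ bounded. Hence it is proper, so it is a covering of $\R^3$, so it is bijective. It maps $\Sigma$ onto $\Gamma_f$ and fixes the complement of $\Om$, which gives the claim.
\end{proof}

From now on functions on $\Om_f^\pm$ are pulled back by $\Phi$ and keep their names. The symbols $\na,\dv$ refer to $y$, and $\na_x=P^{-T}\na$ is the physical gradient. If $f\in H^{s+\frac12}$ and $J>0$, this formula and the product law \eqref{prod} show inductively that the pull-back identifies $H^k(\Om_f^\pm)$ with $H^k(S^\pm)$ for $k\le s$. We have the usual identities
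\[
J\dv_xz=\dv(JP^{-1}z),\qquad J\Delta_xq=\dv(A\na q),\qquad A=J(P^TP)^{-1}.
\]
Near the walls $A=I$. On $\Sigma$ the vector $\pa_3\Phi=N=\pa_1\Phi\times\pa_2\Phi$ is orthogonal to $\pa_1\Phi$ and $\pa_2\Phi$, and $J=|N|^2$. Therefore
\begin{equation}\label{orth}
Ae_3=e_3,\qquad N\cdot\na_x=\pa_3,\qquad (JP^{-1}z)^3=z\cdot N\qquad\text{on }\Sigma .
\end{equation}

\subsection{Controlled quantities}

Our unknown will be $U=(f,\theta,w_1,w_2)$, in the scale of spaces
\[
\X^k=H^{k+\frac12}(\T^2)\times\Pi H^{k-\frac12}(\T^2)\times H^k(S)^3\times H^k(S)^3 .
\]
Let $\cK_M$ be the set of $U\in\X^s$ with $\|U\|_{\X^s}\le M$ and $J\ge c_0^2/4$. Constants $C(M)$ may also depend on $s,c_0,K$. The following notion lets us prove bounds and difference estimates at once.

\begin{definition}
A function $Y=Y(U)$ on $S$ or on $\T^2$ is \emph{controlled in} $H^r$, written $Y\in\cH^r$, if for all $M$ and all $U,U'\in\cK_M$,
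\[
\|Y(U)\|_{H^r}\le C(M),\qquad\|Y(U)-Y(U')\|_{H^{r-1}}\le C(M)\|U-U'\|_{\X^{s-1}} .
\]
\end{definition}

Thus $f\in\cH^{s+\frac12}$, $\theta\in\cH^{s-\frac12}$ and $w_1,w_2\in\cH^s$. A derivative lowers the index by $1$, a trace lowers an index $r\ge2$ by $\frac12$, and $\cE f\in\cH^{s+1}$, $\cE\theta\in\cH^s$. In dimension $d=2$ or $3$,
\begin{equation}\label{rule}
\cH^r\cdot\cH^{r'}\subset\cH^{r'}\qquad\text{if }1\le r'\le r,\quad r>d/2 .
\end{equation}
Indeed, \eqref{prod} gives $H^r\cdot H^{r'}\subset H^{r'}$, and for the difference it gives $H^{r-1}\cdot H^{r'}\subset H^{r'-1}$ and $H^r\cdot H^{r'-1}\subset H^{r'-1}$. The lower bound for $J$ and the identity $1/J-1/J'=(J'-J)/(JJ')$ yield $1/J\in\cH^s$. Hence
\[
P,\ P^{-1},\ J,\ A\in\cH^s,
\]
and $A$ is uniformly positive definite on $\cK_M$.

Finally, put
\[
\cZ_T=L^\infty(0,T;\X^s)\cap\mathrm{Lip}([0,T];\X^{s-1}).
\]
Paths in $\cZ_T$ are weakly continuous in $\X^s$. Along such a path in $\cK_M$, a quantity in $\cH^r$ is bounded in $H^r$ and Lipschitz in time with values in $H^{r-1}$.

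\section{The transmission problem}

\subsection{Three boundary value problems}

Let $\cV$ be one of the spaces
\begin{align*}
\cV_N&=\Big\{\psi\in H^1(S):\int_{S^+}\psi=\int_{S^-}\psi=0\Big\},\qquad
\cV_T=\Big\{\psi\in H^1(\Om):\int_\Om\psi=0\Big\},\\
\cV_D&=\big\{\psi\in H^1(S):\psi^\pm=0\text{ on }\Sigma\big\}.
\end{align*}
Given $X,F,g^\pm$, the Lax-Milgram theorem provides a unique $\phi\in\cV$ such that
\begin{equation}\label{weak}
\int_SA\na\phi\cdot\na\psi=\int_S(X\cdot\na\psi+F\psi)+\int_{\T^2}(g^+\psi^++g^-\psi^-)\qquad\forall\psi\in\cV .
\end{equation}
The three spaces correspond to Neumann, transmission and Dirichlet conditions on $\Sigma$. The walls always carry the natural boundary condition.

\begin{lemma}\label{ell}
Let $k\in\{s-1,s\}$. If $X\in\cH^k$, $F\in\cH^{k-1}$ and $g^\pm\in\cH^{k-\frac12}$, then $\phi\in\cH^{k+1}$.
\end{lemma}

\begin{proof}
The bound is Proposition \ref{reg} of the appendix. Let primes denote values at $U'$. Then $\phi-\phi'$ solves \eqref{weak} with the data $X-X'-(A-A')\na\phi'$, $F-F'$ and $g^\pm-g'^{\pm}$. Since
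\[
\|(A-A')\na\phi'\|_{k-1}\le C\|A-A'\|_{s-1}\|\phi'\|_k,
\]
the same proposition at level $k-1$ gives the difference estimate.
\end{proof}

\subsection{Gain of one derivative by reflection}

Take $\cV=\cV_T$, $X=0$, $g^+=g$ and $g^-=0$ in \eqref{weak}, and call the solution $p$. By \eqref{orth}, it is the function of mean zero that satisfies
\begin{equation}\label{trans}
\left\{\begin{aligned}
&-\dv(A\na p)=F+c&&\text{in }S,\\
&[p]=0,\quad[\pa_3p]=-g&&\text{on }\Sigma,\\
&\pa_3p=0&&\text{on }\Gamma^\pm,
\end{aligned}\right.
\end{equation}
where the constant $c=-|\Om|^{-1}(\int_SF+\int_{\T^2}g)$ makes the problem solvable.

\begin{proposition}\label{refl}
If $F\in\cH^{s-1}$ and $g\in\cH^{s-\frac32}$, then $p\in\cH^s$ and
\[
(\pa_3p^++\pa_3p^-)\big|_\Sigma\in\cH^{s-\frac12}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{ell} gives $p\in\cH^s$.

\smallskip
\textbf{Step 1.} \emph{If $m\in\cH^s$ vanishes on $\Sigma$ and near the walls, then $m\,\pa_ip\in\cH^s$ for $i=1,2,3$.}

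The function $Y=m\,\pa_ip$ lies in $H^2(S)$ and vanishes on $\Sigma$ and near the walls. Differentiating the equation for $p$, we find
\[
\dv(A\na Y)=\dv(\pa_ip\,A\na m)+\na m\cdot A\na\pa_ip-m\,\pa_iF-m\dv(\pa_iA\,\na p).
\]
By \eqref{rule}, every term on the right is in $\cH^{s-2}$. Lemma \ref{ell}, with $\cV=\cV_D$ and $k=s-1$, gives $Y\in\cH^s$.

\smallskip
\textbf{Step 2.} \emph{The odd part of $p$ is in $\cH^{s+1}$.}

Let $\sigma=\mathrm{diag}(1,1,-1)$. Put $\psi^\sharp(y)=\psi(\sigma y)$ for scalar functions, and $A^\sharp(y)=\sigma A(\sigma y)\sigma$. Then $-\dv(A^\sharp\na p^\sharp)=F^\sharp+c$ in $S$. So $q=p-p^\sharp$ satisfies $q=0$ on $\Sigma$, $\pa_3q=0$ on $\Gamma^\pm$, and
\[
-\dv(A\na q)=F-F^\sharp+\dv\big((A-A^\sharp)\na p^\sharp\big)\qquad\text{in }S.
\]
The matrix $A$ is symmetric and continuous across $\Sigma$, and $Ae_3=e_3$ there. Hence $A-A^\sharp$ vanishes on $\Sigma$. It also vanishes near the walls. Each component of $(A-A^\sharp)\na p^\sharp$ is therefore a sum of terms $(m\,\pa_ip)^\sharp$ with $m$ as in Step 1, and belongs to $\cH^s$. The right side above is thus in $\cH^{s-1}$. Lemma \ref{ell}, with $\cV=\cV_D$ and $k=s$, gives $q\in\cH^{s+1}$.

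Since $\pa_3q^+=\pa_3p^++\pa_3p^-$ on $\Sigma$, the proposition follows.
\end{proof}

\section{Reformulation in gauge variables}

\subsection{Els\"asser fields and the equation of the interface}

Put $z_1=u+h$, $z_2=u-h$ and $\theta=\pa_tf$. Throughout, $(a,b)$ stands for $(1,2)$ or $(2,1)$. The constraints in \eqref{mhd} say that both fields $z=z_a$ satisfy
\begin{equation}\label{con}
\dv_xz=0\ \text{ in }S,\qquad z^\pm\cdot N=\theta\ \text{ on }\Sigma,\qquad z^3=0\ \text{ on }\Gamma^\pm .
\end{equation}
By \eqref{orth}, this is equivalent to
\begin{equation}\label{conw}
\int_SJP^{-1}z\cdot\na\psi=\int_{\T^2}\theta(\psi^--\psi^+)\qquad\forall\psi\in H^1(S),
\end{equation}
and it forces $\langle\theta\rangle=0$. As $\pa_t\Phi=\cE\theta$, the material derivative along $z_a$ becomes
\begin{equation}\label{V}
D_a=\pa_t+V_a\cdot\na,\qquad V_a=P^{-1}(z_a-\cE\theta).
\end{equation}
Under \eqref{con}, $V_a^3=0$ on $\Gamma^\pm$ and $V_a^\pm=(\underline z_a^\pm,0)$ on $\Sigma$. In particular, $V_a$ is tangent to $\pa S^\pm$. Adding and subtracting the evolution equations in \eqref{mhd} turns them into
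\begin{equation}\label{els}
D_2z_1+\na_xp=0,\qquad D_1z_2+\na_xp=0\qquad\text{in }S,
\end{equation}
with $[p]=0$. Define
\begin{equation}\label{B}
\rho=J\tr(\na_xz_1\na_xz_2),\qquad
B^\pm=(\underline z_1^\pm+\underline z_2^\pm)\cdot\na'\theta+\underline z_1^\pm\otimes\underline z_2^\pm:\na'^2f .
\end{equation}
Both expressions are symmetric in $z_1,z_2$. In the notation \eqref{Q},
\begin{equation}\label{avg}
\tfrac12(B^++B^-)=2\mu\cdot\na'\theta+(\mu\otimes\mu-\cQ):\na'^2f .
\end{equation}

\begin{lemma}\label{kin}
Let $(f,\theta,z_1,z_2)\in\cZ_T$ satisfy $J>0$, $\pa_tf=\theta$ and \eqref{con}. Suppose that $D_bz_a+\na_xq=0$ for one pair $(a,b)$ and some $q\in L^\infty(0,T;H^s(S))$. Then, for almost every $t$,
\[
-\dv(A\na q)=\rho\ \text{ in }S,\qquad\pa_3q=0\ \text{ on }\Gamma^\pm,\qquad\pa_3q^\pm=-\pa_t\theta-B^\pm\ \text{ on }\Sigma .
\]
\end{lemma}

\begin{proof}
The first identity follows by taking $\dv_x$. The second holds because $D_b$ is tangent to the walls and $z_a^3=0$ there. On either side of $\Sigma$, apply $D_b=\pa_t+\underline z_b\cdot\na'$ to $N\cdot z_a=\theta$:
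\[
N\cdot D_bz_a-\underline z_a\cdot\na'\theta-\underline z_a\otimes\underline z_b:\na'^2f=\pa_t\theta+\underline z_b\cdot\na'\theta .
\]
By \eqref{orth}, $N\cdot D_bz_a=-\pa_3q$, and the third identity follows.
\end{proof}

\subsection{A bilinear operator}

The equation for the gauge variables is suggested by the commutation formula
\begin{equation}\label{comm}
D_b\na_x\phi=\na_xD_b\phi-\sum_jr^j\na_xz_b^j,\qquad r=\na_x\phi .
\end{equation}
For $r,z_b\in H^s$ the last term is only in $H^{s-1}$, but its curl is in $H^{s-1}$ too. We use this to remove its rough part, which is a gradient.

Regard $S^\pm$ as a subset of $\T^3=(\R/2\pi\mathbb Z)^3$. Fix an extension operator $E$ from $S^\pm$ to $\T^3$, bounded on $H^k$ for $0\le k\le s$. Let $\mathbb P$ be the Leray projection on $\T^3$. Thus $Y-\mathbb PY$ is the gradient of a periodic function, and Fourier series give
\begin{equation}\label{leray}
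\|\mathbb PY\|_{H^k}\le C\big(\|Y\|_{L^2}+\|\curl Y\|_{H^{k-1}}\big).
\end{equation}
In each phase we define
\[
\cR(r,z)=P^{-T}(\mathbb PY)\big|_{S^\pm},\qquad Y=\sum_jEr^j\,\na Ez^j .
\]

\begin{lemma}\label{bil}
For $r,z\in H^s(S)$ there is a function $\pi$, bilinear in $(r,z)$, such that
\begin{equation}\label{R}
\cR(r,z)=\sum_jr^j\na_xz^j+\na_x\pi,\qquad\|\cR(r,z)\|_s+\|\pi\|_s\le C(M)\|r\|_s\|z\|_s .
\end{equation}
If $r,z\in\cH^s$, then $\cR(r,z)\in\cH^s$.
\end{lemma}

\begin{proof}
Take $\pi$ with $\na\pi=\mathbb PY-Y$ and mean zero on $\T^3$. Both $Y$ and $\curl Y=\sum_j\na Er^j\times\na Ez^j$ are bounded in $H^{s-1}$ by $C\|r\|_s\|z\|_s$, and they are controlled in $H^{s-1}$ when $r,z\in\cH^s$. Apply \eqref{leray} with $k=s$, and with $k=s-1$ for differences.
\end{proof}

\subsection{The new system}

Let now $U=(f,\theta,w_1,w_2)$ be an arbitrary element of $\cK_M$. We attach the following quantities to it.

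First, let $\phi_a\in\cV_N$ solve \eqref{weak} with $X=-JP^{-1}w_a$, $F=0$ and $g^\pm=\mp\theta$, and put
\begin{equation}\label{z}
z_a=w_a+\na_x\phi_a .
\end{equation}
Since $\langle\theta\rangle=0$, the identity \eqref{conw} holds for all $\psi\in H^1(S)$. So $z_a$ is the unique field that satisfies \eqref{con} and differs from $w_a$ by a gradient $\na_x\phi$, $\phi\in H^1(S)$.

Next, put $u=\frac12(z_1+z_2)$ and $h=\frac12(z_1-z_2)$, and define $\mu,\cQ,V_a,\rho,B^\pm$ by \eqref{Q}, \eqref{V} and \eqref{B}. Finally, let $p$ solve \eqref{trans} with $F=\rho$ and $g=B^+-B^-$, and put
\[
G=-\tfrac12(\pa_3p^++\pa_3p^-)\big|_\Sigma,\qquad R_a=\cR(z_a-w_a,z_b).
\]

The new system is
\begin{equation}\label{new}
\left\{\begin{aligned}
&\pa_tf=\theta,\\
&\pa_t\theta+\Pi\big(2\mu\cdot\na'\theta+(\mu\otimes\mu-\cQ):\na'^2f\big)=\Pi G,\\
&\pa_tw_a+V_b\cdot\na w_a=R_a,\qquad(a,b)=(1,2),(2,1).
\end{aligned}\right.
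\end{equation}
We abbreviate it as $\pa_tU+\cA(U)U=\cF(U)$, where $\cF(U)=(0,\Pi G,R_1,R_2)$ and
\[
\cA(U)\bar U=\Big(-\bar\theta,\ \Pi\big(2\mu\cdot\na'\bar\theta+(\mu\otimes\mu-\cQ):\na'^2\bar f\big),\ V_2\cdot\na\bar w_1,\ V_1\cdot\na\bar w_2\Big).
\]

\begin{proposition}\label{nonlin}
We have $\phi_a\in\cH^{s+1}$, $\ z_a,V_a,R_a,p\in\cH^s$ and $\mu,\cQ,G\in\cH^{s-\frac12}$. Consequently, if $U,U'\in\cK_M$ and $\|\bar U\|_{\X^s}\le M$, then
\begin{align}
\|\cF(U)\|_{\X^s}+\|\cA(U)\bar U\|_{\X^{s-1}}&\le C(M),\label{bd}\\
\|\cF(U)-\cF(U')\|_{\X^{s-1}}+\|(\cA(U)-\cA(U'))\bar U\|_{\X^{s-1}}&\le C(M)\|U-U'\|_{\X^{s-1}}.\label{lip}
\end{align}
\end{proposition}

\begin{proof}
Lemma \ref{ell} gives $\phi_a\in\cH^{s+1}$. By \eqref{rule} we obtain $z_a,V_a\in\cH^s$ and $\mu,\cQ\in\cH^{s-\frac12}$, and then $\rho\in\cH^{s-1}$ and $B^\pm\in\cH^{s-\frac32}$. Proposition \ref{refl} now applies to $p$ and $G$, and Lemma \ref{bil} applies to $R_a$. The two inequalities follow, because $H^{s-\frac32}(\T^2)$ and $H^{s-1}(S)$ are algebras.
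\end{proof}

\section{Estimates for the linearized system}

In this section $k\in\{s-1,s\}$. We derive the energy estimates for smooth coefficients and data, for which the classical theory of linear transport and wave equations on a torus provides smooth solutions. The general case follows by mollifying the coefficients and data, which preserves the bounds used below, and taking a weak limit.

\subsection{The transport equations}

\begin{lemma}\label{transport}
Let $V$ be tangent to $\pa S^\pm$, with $\|V(t)\|_s\le M'$ on $[0,T]$. Given $w(0)\in H^k(S)$ and $H\in L^\infty(0,T;H^k(S))$, the equation $\pa_tw+V\cdot\na w=H$ has a unique solution in $L^\infty(0,T;H^k(S))$. With $C$ depending only on $s$, it satisfies
\[
\|w(t)\|_k\le Ce^{CM't}\Big(\|w(0)\|_k+\int_0^t\|H\|_k\,d\tau\Big).
\]
\end{lemma}

\begin{proof}
For each phase, extend $V$, $H$ and $w(0)$ by $E$ and solve on $\T^3$. Applying $\langle\na\rangle^k$ and using the commutator estimate \eqref{KP}, we get
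\[
\frac d{dt}\|w\|_{H^k(\T^3)}\le CM'\|w\|_{H^k(\T^3)}+\|EH\|_{H^k(\T^3)} .
\]
Now use Gronwall's inequality and restrict to $S^\pm$. Uniqueness follows from the $L^2(S)$ energy identity, which has no boundary term since $V$ is tangent.
\end{proof}

\subsection{The full linearized system}

\begin{proposition}\label{linear}
Let $U\in\cZ_T$ take values in $\cK_M$, and assume that
\begin{equation}\label{hyp}
\|\pa_tU\|_{\X^{s-1}}\le L,\qquad 2\cQ\ge c_0I,\qquad|z_1|,|z_2|\le m_0 .
\end{equation}
Given $\bar U(0)\in\X^k$ and $H=(0,H_0,H_1,H_2)\in L^\infty(0,T;\X^k)$, the system $\pa_t\bar U+\cA(U)\bar U=H$ has a unique solution in $L^\infty(0,T;\X^k)$, and
\[
\|\bar U(t)\|_{\X^k}\le C_0e^{C(M,L)t}\Big(\|\bar U(0)\|_{\X^k}+\int_0^t\|H\|_{\X^k}\,d\tau\Big).
\]
The constant $C_0\ge1$ depends only on $s$, $c_0$ and $m_0$.
\end{proposition}

\begin{proof}
Lemma \ref{transport} takes care of $\bar w_1,\bar w_2$. For $\bar f$ and $\bar\theta=\pa_t\bar f$ we first omit $\Pi$, and solve
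\[
\mathcal W\bar f=H_0,\qquad\mathcal W=\pa_t^2+2\mu\cdot\na'\pa_t+(\mu\otimes\mu-\cQ):\na'^2 .
\]
By Proposition \ref{nonlin}, $\mu$ and $\cQ$ are bounded in $H^{s-\frac12}$ and Lipschitz in time with values in $H^{s-\frac32}\subset L^\infty$. Their first derivatives in $(t,y')$ are therefore bounded by $C(M,L)$. With $\mathcal D=\pa_t+\mu\cdot\na'$, it follows that
\[
\big|\mathcal Wg-\mathcal D^2g+\na'\cdot(\cQ\na'g)\big|\le C(M,L)|\na'g| .
\]
The energy
\[
e(g)=\int_{\T^2}\big(|\mathcal Dg|^2+\cQ\na'g\cdot\na'g+g^2\big)\,dy'
\]
is equivalent to $|\pa_tg|_0^2+|g|_1^2$, with constants depending only on $c_0$ and $m_0$. Multiplying by $\mathcal Dg$ and integrating by parts, we obtain
\begin{equation}\label{en}
\frac d{dt}e(g)\le C(M,L)\,e(g)+2e(g)^{\frac12}|\mathcal Wg|_0 .
\end{equation}
Take $g=\langle\na'\rangle^{k-\frac12}\bar f$. Since $s-\frac12>2$, the commutator estimate \eqref{KP} gives
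\[
|\mathcal Wg|_0\le|H_0|_{k-\frac12}+C(M)\big(|\bar\theta|_{k-\frac12}+|\bar f|_{k+\frac12}\big),
\]
and Gronwall's inequality yields the stated bound. Solutions in our class are regular enough for \eqref{en} with $g=\bar f$, so they are unique.

To restore $\Pi$, replace $\bar f$ by $\Pi\bar f+\langle\bar f(0)\rangle$, as in \cite{SWZ}. This changes $\bar f$ by a function of $t$ alone, so it gives a solution of the projected equation, with the same bound up to a fixed factor. Conversely, a solution of the projected equation with zero data and zero source solves $\mathcal W\bar f=c(t)$ for some function $c$. By the uniqueness just proved it depends only on $t$. As its mean is zero, it vanishes.
\end{proof}

\section{The iteration map and its contraction}

Let the data be as in Theorem \ref{main}. Choose $\cE$ by Lemma \ref{flat}, with $K\ge|f_0|_{\frac72}$, and put
\[
U_0=(f_0,\ u_0^\pm\cdot N,\ u_0+h_0,\ u_0-h_0).
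\]
By \eqref{data}, the fields $u_0\pm h_0$ satisfy \eqref{con}. Hence $U_0\in\X^s$, and the fields $z_1,z_2$ attached to $U_0$ are $u_0\pm h_0$. We choose the constants in the following order:
\[
m_0=1+\|u_0\|_{L^\infty}+\|h_0\|_{L^\infty},\qquad M=2C_0\|U_0\|_{\X^s}+1,
\]
and $L$ is the constant $C(M)$ in \eqref{bd}. The set
\[
\mathcal X=\big\{U\in\cZ_T:\ U(0)=U_0,\ \|U(t)\|_{\X^s}\le M,\ \|\pa_tU(t)\|_{\X^{s-1}}\le L\big\}
\]
is nonempty. By weak compactness, it is complete for the norm of $C([0,T];\X^{s-1})$.

\begin{proposition}\label{fixed}
If $T$ is small in terms of $s$, $c_0$ and the norms of the data, then \eqref{new} has a solution $U\in\mathcal X$. It takes values in $\cK_M$ and satisfies $|f|\le1-c_0$ and $2\cQ\ge c_0I$.
\end{proposition}

\begin{proof}
Every $U\in\mathcal X$ satisfies $\|U(t)-U_0\|_{\X^{s-1}}\le LT$. Since $\cE$ maps $H^{s-\frac12}$ into $H^s\subset C^1$, both $f$ and $J$ stay uniformly within $C(M)LT$ of their initial values. For small $T$ this gives $|f|\le1-c_0$ and $U(t)\in\cK_M$. Proposition \ref{nonlin} then shows that $z_a$ and $\cQ$ also stay uniformly within $C(M)LT$ of their initial values. So \eqref{hyp} holds for small $T$.

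Define the iteration map $U\mapsto\bar U$ by
\[
\pa_t\bar U+\cA(U)\bar U=\cF(U),\qquad\bar U(0)=U_0 .
\]
By Proposition \ref{linear} with $k=s$ and by \eqref{bd}, for small $T$ we have
\[
\|\bar U(t)\|_{\X^s}\le C_0e^{C(M,L)T}\big(\|U_0\|_{\X^s}+LT\big)\le M .
\]
The equation and \eqref{bd} then give $\|\pa_t\bar U\|_{\X^{s-1}}\le L$. Thus $\bar U\in\mathcal X$.

For two paths $U,U'\in\mathcal X$ we have
\[
\big(\pa_t+\cA(U)\big)(\bar U-\bar U')=\cF(U)-\cF(U')-\big(\cA(U)-\cA(U')\big)\bar U' .
\]
Proposition \ref{linear} with $k=s-1$ and \eqref{lip} yield
\begin{equation}\label{contr}
\|(\bar U-\bar U')(t)\|_{\X^{s-1}}\le C(M)e^{C(M,L)t}\int_0^t\|U-U'\|_{\X^{s-1}}\,d\tau .
\end{equation}
The map is therefore a contraction for small $T$, and its fixed point solves \eqref{new}.
\end{proof}

\section{Back to the current-vortex sheet system}

\subsection{Existence}

Let $U$ be the solution given by Proposition \ref{fixed}, and let $z_a,\phi_a,p$ be attached to it. By Proposition \ref{nonlin}, $(f,\theta,z_1,z_2)\in\cZ_T$ and $\phi_a\in L^\infty_tH^{s+1}\cap\mathrm{Lip}_tH^s$. The constraints \eqref{con}, the condition $[p]=0$ and the initial conditions hold by construction. It remains to prove \eqref{els}.

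Combining \eqref{z}, the last equation of \eqref{new}, \eqref{comm} and \eqref{R}, we get
\[
D_bz_a=\cR(\na_x\phi_a,z_b)+D_b\na_x\phi_a=-\na_xq_a,\qquad q_a\in L^\infty(0,T;H^s(S)).
\]
We claim that $\na q_a=\na p$. The jump condition in \eqref{trans} says that
\[
\pa_3p^++B^+=\pa_3p^-+B^-=\tfrac12(B^++B^-)-G=:\kappa\qquad\text{on }\Sigma .
\]
By \eqref{avg}, the second equation of \eqref{new} reads $\pa_t\theta+\kappa=\langle\kappa\rangle$. Subtracting \eqref{trans} from the identities of Lemma \ref{kin}, we see that $q=q_a-p$ satisfies
\[
\dv(A\na q)=c\ \text{ in }S,\qquad\pa_3q^\pm=-\langle\kappa\rangle\ \text{ on }\Sigma,\qquad\pa_3q=0\ \text{ on }\Gamma^\pm .
\]
Integration over $S^+$ gives $c=\langle\kappa\rangle$, and integration over $S^-$ gives $c=-\langle\kappa\rangle$. So both constants vanish. Multiplying by $q$ and integrating over each phase, we conclude that $\na q=0$.

Thus \eqref{els} holds, and $f$, $u=\frac12(z_1+z_2)$, $h=\frac12(z_1-z_2)$ and $p$ solve \eqref{mhd}. Properties 1--4 of Theorem \ref{main} follow from Propositions \ref{fixed} and \ref{nonlin}.

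\subsection{Uniqueness}

Take two solutions on $[0,T]$ with the same data and with properties 1--4. Choose $\cE$ anew, with $K$ bounding the $H^{\frac72}$ norms of both interfaces, so that $J\ge c_0^2/2$ for both. We show that each solution comes from a solution of \eqref{new}. Fix one of them, with Els\"asser fields $z_a$, pressure $p$ of mean zero, and $\theta=\pa_tf=u^\pm\cdot N\in L^\infty_tH^{s-\frac12}$.

\smallskip
\textbf{Step 1.} \emph{Regularity in time.}

For $\psi\in H^1(\Om)$ the right side of \eqref{conw} vanishes. Differentiating in time and using \eqref{els}, we obtain
\[
\int_SA\na p\cdot\na\psi=\int_SX\cdot\na\psi,\qquad X=\pa_t(JP^{-1})z_1-JP^{-1}(V_2\cdot\na z_1)\in L^\infty_tH^{s-1}.
\]
Proposition \ref{reg} gives $p\in L^\infty_tH^s(S)$. Hence $\pa_tz_a\in L^\infty_tH^{s-1}$ by \eqref{els}, and $\pa_t\theta\in L^\infty_tH^{s-\frac32}$ because $\theta=z_a^\pm\cdot N$. So $(f,\theta,z_1,z_2)\in\cZ_T$.

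\smallskip
\textbf{Step 2.} \emph{The gauge variables.}

Let $w_a\in L^\infty_tH^s\cap\mathrm{Lip}_tH^{s-1}$ solve the linear problem
\[
D_bw_a=\cR(z_a-w_a,z_b),\qquad w_a(0)=z_a(0).
\]
By \eqref{R} the right side is a bounded affine function of $w_a$ in $H^s$. So Lemma \ref{transport} and successive approximations provide the solution on all of $[0,T]$.

Put $r=z_a-w_a$. By \eqref{els} and \eqref{R}, the field $D_br+\sum_jr^j\na_xz_b^j$ is the gradient of a function in $H^s(S)\subset C^1(S)$. The flow of $z_b$ is $C^1$ in space and preserves each phase. For any closed curve $\gamma_t$ in a phase, contractible or not, which is carried by this flow, Kelvin's computation gives
\[
\frac d{dt}\oint_{\gamma_t}r\cdot dx=\oint_{\gamma_t}\Big(D_br+\sum_jr^j\na_xz_b^j\Big)\cdot dx=0 .
\]
As $r(0)=0$, all circulations of $r(t)$ vanish, and $r(t)$ is a gradient. Since $z_a$ satisfies \eqref{con}, it is the field attached by \eqref{z} to $U=(f,\theta,w_1,w_2)$. In particular, the last equation of \eqref{new} holds.

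\smallskip
\textbf{Step 3.} \emph{Conclusion.}

By Lemma \ref{kin}, $p$ solves \eqref{trans} with $F=\rho$, $g=B^+-B^-$ and $c=0$. It is therefore the pressure attached to $U$. The same lemma gives $\pa_t\theta+\frac12(B^++B^-)=G$. Applying $\Pi$ and using \eqref{avg}, we obtain the second equation of \eqref{new}.

The two solutions thus yield paths $U,U'\in\cZ_T$ which solve \eqref{new} and have the same initial value. They lie in $\cK_M$ and satisfy \eqref{hyp} for suitable $M,L,m_0$. The derivation of \eqref{contr} needs no smallness of $T$, and it applies with $\bar U=U$ and $\bar U'=U'$. Gronwall's inequality gives $U=U'$. The two solutions coincide, and Theorem \ref{main} is proved. \qed

\section{Appendix}

\subsection{Products and commutators}

We use the Sobolev product law (see \cite{BH}) on $\T^d$, and on $S^\pm$ with $d=3$:
\begin{equation}\label{prod}
\|g_1g_2\|_{H^r}\le C\|g_1\|_{H^{r_1}}\|g_2\|_{H^{r_2}}\qquad\text{if }\ 0\le r\le\min(r_1,r_2),\quad r_1+r_2-r>d/2 .
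\end{equation}
On $\T^d$ it implies the standard commutator estimate
\begin{equation}\label{KP}
\big\|[\langle\na\rangle^\lambda,m]g\big\|_{L^2}\le C\|m\|_{H^r}\|g\|_{H^{\lambda-1}}\qquad\text{if }\ r>1+d/2,\quad1\le\lambda\le r .
\end{equation}
To see this, note that
\[
\big|\langle\xi\rangle^\lambda-\langle\eta\rangle^\lambda\big|\le C|\xi-\eta|\langle\eta\rangle^{\lambda-1}+C|\xi-\eta|^\lambda .
\]
Replace the Fourier coefficients of $m$ and $g$ by their absolute values. Then use $H^{r-1}\cdot L^2\subset L^2$ for the first term and $H^{r-\lambda}\cdot H^{\lambda-1}\subset L^2$ for the second.

\subsection{Elliptic regularity in the flat strip}

Below, $\|\cdot\|_{-1}$ is the norm of the dual of $H^1(S)$.

\begin{proposition}\label{reg}
Let $A\in H^s(S)$ be symmetric with $A\ge\nu I$, $\nu>0$, and let $\cV$ be $\cV_N$, $\cV_T$ or $\cV_D$. For each integer $0\le k\le s$, the solution of \eqref{weak} satisfies
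\[
\|\phi\|_{k+1}\le C(\nu,\|A\|_s)\Big(\|X\|_k+\|F\|_{k-1}+|g^+|_{k-\frac12}+|g^-|_{k-\frac12}\Big).
\]
\end{proposition}

\begin{proof}
Poincar\'e's inequality holds on $\cV$, so the case $k=0$ follows by taking $\psi=\phi$. Let $k\ge1$ and assume the result for $k-1$. In particular, $\|\phi\|_k$ is bounded by the right side.

Let $\delta$ be a horizontal difference quotient, and let $\tilde\phi$ be the corresponding translate of $\phi$. The space $\cV$ is invariant under horizontal translations. Hence $\delta\phi\in\cV$ solves \eqref{weak} with the data $\delta X-(\delta A)\na\tilde\phi$, $\delta F$ and $\delta g^\pm$. By \eqref{prod},
\[
\|(\delta A)\na\tilde\phi\|_{k-1}\le C\|A\|_s\|\phi\|_k .
\]
The induction hypothesis therefore bounds $\pa_1\phi$ and $\pa_2\phi$ in $H^k(S)$. Consequently $\pa_i(A\na\phi)$ is bounded in $H^{k-1}(S)$ for $i=1,2$.

The space $\cV$ contains all functions in $C_c^\infty(S^\pm)$ of mean zero. So $-\dv(A\na\phi-X)=F+c^\pm$ in $S^\pm$ for some constants $c^\pm$. Testing against a fixed bump function gives $|c^\pm|\le C(\|\phi\|_1+\|X\|_0+\|F\|_0)$. The equation now bounds $\pa_3(A\na\phi)^3$ in $H^{k-1}(S)$, and hence $(A\na\phi)^3$ in $H^k(S)$. Finally,
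\[
\pa_3\phi=A_{33}^{-1}\big((A\na\phi)^3-A_{31}\pa_1\phi-A_{32}\pa_2\phi\big)
\]
is bounded in $H^k(S)$ by \eqref{prod}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} W. I. Axford, \emph{Note on a problem of magnetohydrodynamic stability}, Canad. J. Phys. 40 (1962), 654--655.

\bibitem{BH} A. Behzadan and M. Holst, \emph{Multiplication in Sobolev spaces, revisited}, Ark. Mat. 59 (2021), 275--306.

\bibitem{CW} G.-Q. Chen and Y.-G. Wang, \emph{Existence and stability of compressible current-vortex sheets in three-dimensional magnetohydrodynamics}, Arch. Ration. Mech. Anal. 187 (2008), 369--408.

\bibitem{CMST} J.-F. Coulombel, A. Morando, P. Secchi and P. Trebeschi, \emph{A priori estimates for 3D incompressible current-vortex sheets}, Comm. Math. Phys. 311 (2012), 247--275.

\bibitem{EL} W. E and J.-G. Liu, \emph{Gauge method for viscous incompressible flows}, Commun. Math. Sci. 1 (2003), 317--332.

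\bibitem{El} W. M. Elsasser, \emph{The hydromagnetic equations}, Phys. Rev. 79 (1950), 183.

\bibitem{Ka} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Ration. Mech. Anal. 58 (1975), 181--205.

\bibitem{La} D. Lannes, \emph{Well-posedness of the water-waves equations}, J. Amer. Math. Soc. 18 (2005), 605--654.

\bibitem{LL} C. Li and H. Li, \emph{Well-posedness of the free boundary problem in incompressible MHD with surface tension}, arXiv:2104.14136.

\bibitem{LX} S. Liu and Z. Xin, \emph{Local well-posedness of the incompressible current-vortex sheet problems}, Adv. Math. (2025); arXiv:2309.03534.

\bibitem{MTT} A. Morando, Y. Trakhinin and P. Trebeschi, \emph{Stability of incompressible current-vortex sheets}, J. Math. Anal. Appl. 347 (2008), 502--520.

\bibitem{Ng} H.-M. Nguyen, \emph{Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients}, J. Math. Pures Appl. 106 (2016), 342--374.

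\bibitem{Os} V. I. Oseledets, \emph{On a new way of writing the Navier-Stokes equation. The Hamiltonian formalism}, Russian Math. Surveys 44 (1989), 210--211.

\bibitem{SZ} J. Shatah and C. Zeng, \emph{Geometry and a priori estimates for free boundary problems of the Euler equation}, Comm. Pure Appl. Math. 61 (2008), 698--744.

\bibitem{SWZ} Y. Sun, W. Wang and Z. Zhang, \emph{Nonlinear stability of the current-vortex sheet to the incompressible MHD equations}, Comm. Pure Appl. Math. 71 (2018), 356--403; arXiv:1510.02228.

\bibitem{Sy} S. I. Syrovatskii, \emph{The stability of tangential discontinuities in a magnetohydrodynamic medium}, Zh. Eksp. Teor. Fiz. 24 (1953), 622--629.

\bibitem{Tr1} Y. Trakhinin, \emph{On the existence of incompressible current-vortex sheets: study of a linearized free boundary value problem}, Math. Methods Appl. Sci. 28 (2005), 917--945.

\bibitem{Tr2} Y. Trakhinin, \emph{The existence of current-vortex sheets in ideal compressible magnetohydrodynamics}, Arch. Ration. Mech. Anal. 191 (2009), 245--310.

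\bibitem{Zh} J. Zhang, \emph{On the incompressible limit of current-vortex sheets with or without surface tension}, arXiv:2405.00421.

\end{thebibliography}

\end{document}
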